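# A short proof of the vertex degree threshold for perfect matchings in 3-uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan, and independently Kühn, Osthus and Treglown, proved that for large $n$ divisible by 3, every 3-uniform hypergraph on $n$ vertices with minimum vertex degree greater than $\binom{n-1}{2}-\binom{2n/3}{2}$ has a perfect matching. We give a short proof whose only quoted result is König's theorem, applied to a graph on six vertices. The main idea is to work with an edge-maximal counterexample, for which the near-extremal case reduces to counting. The proof also gives the exact threshold for matchings of every other size.

## 1. Introduction

A *3-graph* is a 3-uniform hypergraph, and a *$k$-matching* is a set of $k$ disjoint edges. We write $d(v)$ for the number of edges containing $v$, and $\delta_1(H)$ for the minimum of $d(v)$.

**Theorem.** *There is an $n_0$ such that the following holds for all integers $n\ge n_0$ and $1\le k\le n/3$. Every 3-graph $H$ on $n$ vertices with*
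$$\delta_1(H)\ \ge\ \binom{n-1}{2}-\binom{n-k}{2}+1$$
*has a $k$-matching. In particular, if $3\mid n$ and $\delta_1(H)\ge\binom{n-1}{2}-\binom{2n/3}{2}+1$, then $H$ has a perfect matching.*

The bound is sharp, as shown by the family of all triples meeting a fixed set of $k-1$ vertices.

### Previous results and proofs

Bollobás, Daykin and Erdős [1] proved the theorem for $n>54(k+1)$. Improving a bound of Daykin and Häggkvist [3], Hàn, Person and Schacht [4] showed that the threshold for perfect matchings is $(5/9+o(1))\binom n2$. The exact threshold was found by Khan [6] and independently by Kühn, Osthus and Treglown [7], who treated all $k$.

We know of four proofs of the exact result. All four quote the absorbing lemma of [4].

| Proof | Far from the extremal example | Near the extremal example |
|---|---|---|
| Khan [6] | Iterated covers by complete tripartite 3-graphs, found with a theorem of Erdős | Four classes of exceptional vertices, a random pairing, and the theorems of Dirac and Hall |
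| Kühn, Osthus and Treglown [7] | Pigeonhole arguments on link graphs, with a hierarchy of thirteen constants | Five successive matchings, and the theorem of [1] |
| Lu, Yu and Yuan [8] | Fractional matchings, hypergraph containers, and the Frankl–Rödl theorem | An extension of the argument of [7] |
| Han, Lu, Wang and Yuan [5], for all uniformities | Fractional matchings, a stability theorem of Cao, Liu and Zhang, and the Frankl–Rödl theorem | Quoted from [8] |

Milojević and Sudakov [10] recently gave a short account of the asymptotic threshold for *fractional* perfect matchings. It does not give the theorem above.

### What is new

Our contribution is a shorter, self-contained proof of the theorem. It is closest to [7], the most elementary of these proofs, and simplifies each of its three parts.

1. **The near-extremal case becomes a count.** We pass to an edge-maximal counterexample. There, a nearly independent set of about $2n/3$ vertices forces almost every other vertex to have full degree, which is easily seen to be impossible. There are no exceptional vertices to cover, no parts to rebalance, and no spanning matching to construct.
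2. **One graph replaces the family of link graphs.** We study only the pairs that form an edge with at least six uncovered vertices. No vertices with identical links are needed, and one well-chosen matching edge determines the nearly independent set.
3. **A much weaker absorber suffices.** It only has to absorb a number of vertices tending to infinity. A union bound produces one, without a concentration inequality or a deletion step.

The proof has no hierarchy of constants and does not quote [1] or [4].

Several of its ingredients are known. Edge-maximal counterexamples are classical in graph theory, as in the closure method of Bondy and Chvátal [2]. Łuczak and Mieczkowska [9] use maximality to obtain vertices of full degree in the Erdős matching problem. Lemma 1 adapts the count in [1], and Lemma 2 is a standard averaging argument in the spirit of [3]. The absorbing method is due to Rödl, Ruciński and Szemerédi [11], and the six-vertex absorber comes from [4]. The local exchanges in Section 4 are of the kind used in [4, 7]. In particular, the five-edge exchange in Lemma 5 appears in [7].

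## 2. A saturated counterexample

Let $V$ be the vertex set of $H$. A *non-edge* is a 3-subset of $V$ that is not an edge. Let $\bar d(v)$ be the number of non-edges containing $v$. The hypothesis of the theorem says that
$$\bar d(v)<\binom{n-k}{2}\qquad\text{for all }v\in V.\tag{1}$$

We may assume that $n\in\{3k,3k+1\}$; for perfect matchings this is already the case. In general, add $t=\lfloor (n-3k)/2\rfloor$ new vertices, make every triple meeting them an edge, and replace $(n,k)$ by $(n+t,k+t)$. This changes neither the non-edges nor $n-k$, so (1) still holds. A $(k+t)$-matching of the new 3-graph contains a $k$-matching of the old one.

Suppose that the theorem fails, and fix a sequence of such counterexamples with $n\to\infty$. All asymptotic notation refers to this sequence, and $n$ is taken large when needed. By (1), uniformly in $v$,
$$\bar d(v)\le(2+o(1))k^2,\qquad d(v)\ge\left(\tfrac52-o(1)\right)k^2.\tag{2}$$

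Adding edges preserves (1), so we add edges to $H$ for as long as no $k$-matching appears. Then $H$ is *saturated*:

> **(S)** For every non-edge $T$, the 3-graph $H-T$ has a $(k-1)$-matching.

Call a set $B\subseteq V$ (formally, one set for each member of the sequence) *sparse* if $|B|=(2+o(1))k$ and $B$ contains $o(k^3)$ edges. Section 3 shows that $H$ has no sparse set. Section 4 finds one.

## 3. There is no sparse set

Let $D$ be the set of vertices that lie in no non-edge. The following lemma is the only place where we need the exact bound (1).

**Lemma 1.** $|D|<k-n/61$.

*Proof.* A vertex of $D$ forms an edge with any two other vertices. Since $n\ge3k$ and there is no $k$-matching, we have $s:=k-1-|D|\ge0$. For the same reason $H':=H-D$ has no $(s+1)$-matching, as we could extend it by one edge for each vertex of $D$.

Let $v$ be a vertex of $H'$. It lies in a non-edge, so by (S) there is a $(k-1)$-matching avoiding $v$. At most $|D|$ of its edges meet $D$, so $H'-v$ has an $s$-matching. The $3s$ vertices of this matching meet every edge of $H'$, and $v$ is not among them. Hence $v$ has degree at most $3sn$ in $H'$. This holds for every $v$, and some $3s$ vertices meet all edges of $H'$, so $H'$ has at most $9s^2n$ edges.

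On the other hand, $H'$ has $n-k+s+1>2n/3$ vertices. By (1), each has degree in $H'$ strictly greater than
$$\binom{n-k+s}{2}-\binom{n-k}{2}\ \ge\ (n-k)s\ \ge\ \frac{2ns}{3}.$$
Therefore $9s^2n>\frac13\cdot\frac{2n}{3}\cdot\frac{2ns}{3}$. This excludes $s=0$ and gives $s>4n/243>n/61$. ∎

**Lemma 2.** *Every non-edge $T$ satisfies $\sum_{v\in T}\bar d(v)\ge9\binom{k-1}{2}$.*

*Proof.* Take a $(k-1)$-matching in $H-T$, and two of its edges $E,F$. Write $T=\{t_i\}$, $E=\{e_i\}$ and $F=\{f_i\}$, with $i\in\mathbb Z_3$. For each $(\alpha,\beta)\in\mathbb Z_3^2$, the three triples
$$\{t_i,\ e_{i+\alpha},\ f_{i+\beta}\},\qquad i\in\mathbb Z_3,$$
partition $T\cup E\cup F$. One of them is a non-edge, since otherwise they could replace $E$ and $F$ to give a $k$-matching. Different choices of $\{E,F\}$ and $(\alpha,\beta)$ give different non-edges, and all of these meet $T$. ∎

The bound in Lemma 2 is $(\frac92-o(1))k^2$, while each of the three summands is at most $(2+o(1))k^2$ by (2). This has two consequences.

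- **(a)** Every non-edge contains a vertex $v$ with $\bar d(v)\ge k^2$.
- **(b)** Every vertex $v\notin D$ has $\bar d(v)\ge(\frac12-o(1))k^2$.

**Proposition 3.** *$H$ has no sparse set.*

*Proof.* Suppose that $B$ is sparse, and put $A=V\setminus B$, so that $|A|=(1+o(1))k$. Call a non-edge *mixed* if it meets both $A$ and $B$. By (2),
$$\sum_{v\in B}\bar d(v)\le(4+o(1))k^3.$$
The non-edges inside $B$ already contribute $3\binom{|B|}{3}-o(k^3)=(4+o(1))k^3$ to this sum. So there are $o(k^3)$ mixed non-edges.

A vertex of $A$ lies in at most $(\frac12+o(1))k^2$ triples inside $A$. Thus each $v\in A$ with $\bar d(v)\ge k^2$ lies in at least $(\frac12-o(1))k^2$ mixed non-edges, and there are only $o(k)$ such vertices. By (a), they meet every non-edge inside $A$. So there are $o(k^3)$ non-edges inside $A$.

It follows that $\sum_{v\in A}\bar d(v)=o(k^3)$. By (b), $|A\setminus D|=o(k)$. Hence $|D|\ge k-o(k)$, contradicting Lemma 1. ∎

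## 4. There is a sparse set

We first find an almost perfect matching that cannot be enlarged, even with the help of many uncovered vertices.

**Lemma 4.** *There are a matching $M$ with $|M|=k-o(k)$ and a set $U\subseteq V\setminus V(M)$ with $|U|\to\infty$, such that $M$ is a maximum matching of $H[V(M)\cup U]$.*

*Proof.* Say that a sextuple $(u,u',u'',v,v',v'')\in V^6$ *serves* $(x,y,z)\in V^3$ if
$$uu'u'',\quad vv'v'',\qquad xuv,\quad yu'u'',\quad zv'v''\tag{3}$$
are all edges.

By (2), a uniformly random element of $V^2$ forms an edge with a given vertex with probability at least $\frac59-o(1)$. So it forms an edge with both of two given vertices with probability at least $\frac19-o(1)$. Choosing first $(u,v)$, then $(u',u'')$, then $(v',v'')$, we see that a uniformly random sextuple serves a given $(x,y,z)$ with probability at least $\frac59\cdot\frac19\cdot\frac19-o(1)>\frac1{200}$.

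Put $q=\lfloor n^{1/5}\rfloor$, and choose $q$ groups of $q$ sextuples, all uniformly and independently. With probability at least
$$1-\frac{(6q^2)^2}{n}-qn^3\left(\frac{199}{200}\right)^{q}=1-o(1),$$
all $6q^2$ entries are distinct and every $(x,y,z)$ is served by a sextuple in every group. Fix such a choice. Let $M_0$ be the matching formed by those triples $uu'u''$ and $vv'v''$ of the chosen sextuples that are edges.

Let $M$ be a maximum matching of $H-V(M_0)$, and let $U=V\setminus V(M_0\cup M)$. Since $H$ is not complete, it has a $(k-1)$-matching by (S). At most $6q^2$ edges of that matching meet $V(M_0)$, so $k-1-6q^2\le|M|<k$.

Suppose that $|U|\le3q$. Split all but at most two vertices of $U$ into at most $q$ triples. For the $i$th triple $(x,y,z)$, take a sextuple in the $i$th group that serves it. Replace the first two edges in (3), which belong to $M_0$, by the last three. Together with $M$, this gives a matching that misses at most two vertices and so has $k$ edges. This contradiction shows that $|U|>3q$. ∎

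Fix $M$ and $U$. Call a pair of vertices *heavy* if it forms an edge with at least six vertices of $U$. Let $h$ be the number of heavy pairs. Then
$$|U|\,\delta_1(H)\le\sum_{u\in U}d(u)\le h|U|+5\binom n2.$$
Since $|U|\to\infty$, (2) gives
$$h\ge\left(\tfrac52-o(1)\right)k^2.\tag{4}$$

Any six or fewer disjoint heavy pairs in $V(M)$ can be extended greedily to disjoint edges, using distinct vertices of $U$. The maximality of $M$ therefore gives the following rule.

> **(∗)** For $j\le5$, the union of $j$ members of $M$ does not contain $j+1$ disjoint sets, each of which is a heavy pair or an edge.

Let $E,F$ be distinct members of $M$.

- They form a *cross*, with *centres* $a\in E$ and $b\in F$, if the heavy pairs between $E$ and $F$ are exactly the five pairs containing $a$ or $b$.
- There is an *arrow* $E\to F$ if every two vertices of $F$ can be matched into $E$ by two disjoint heavy pairs.

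**Lemma 5.** *All but $o(k^2)$ pairs of members of $M$ form crosses.*

*Proof.* Suppose that there are at least five heavy pairs between $E$ and $F$. By (∗), no three of them are disjoint. König's theorem says that in a bipartite graph the maximum size of a matching equals the minimum size of a vertex cover. So some two vertices meet all these pairs. If one lies in $E$ and the other in $F$, we have a cross. If both lie in $E$, say, then at most one of the six pairs joining them to $F$ is not heavy, and so $E\to F$.

Next we show that there are at most $4|M|$ arrows. Call $F$ *popular* if at least four arrows enter it. At most $3|M|$ arrows enter members that are not popular. It remains to show that each $E$ sends an arrow to at most one popular member.

Suppose that $E\to F$ and $E\to F'$, where $F\ne F'$ are popular. By popularity, we can choose $G\to F$ and $G'\to F'$ with $E,F,F',G,G'$ all distinct. Take a heavy pair between $E$ and $F$. There are two disjoint heavy pairs between $E$ and $F'$, so we can take one that is disjoint from the first pair. Match the remaining two vertices of $F$ into $G$, and the remaining two vertices of $F'$ into $G'$. This gives six disjoint heavy pairs in five members of $M$, contrary to (∗).

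Finally, let $r$ be the number of pairs $\{E,F\}$ with at most four heavy pairs between them. Every other pair $\{E,F\}$ is a cross or is one of the $O(k)$ pairs joined by an arrow. As $|M|=k-o(k)$, all but $o(k^2)$ pairs of vertices lie between two members of $M$. Hence
$$h\le5\binom{|M|}{2}-r+o(k^2).$$
By (4), $r=o(k^2)$, and the lemma follows. ∎

**Proposition 6.** *$H$ has a sparse set.*

*Proof.* By Lemma 5 and averaging, some $K\in M$ forms a cross with all but $o(k)$ members of $M$. Let $M'$ be the set of members that form a cross with $K$. For $E\in M'$, let $a_E\in E$ be its centre in that cross. Thus $a_E$ forms a heavy pair with every vertex of $K$, and every vertex of $E$ forms a heavy pair with some vertex of $K$. Put
$$B=\bigcup_{E\in M'}\bigl(E\setminus\{a_E\}\bigr).$$
Then $|B|=2k-o(k)$.

We claim that for distinct $E,F\in M'$, every heavy pair between $E$ and $F$ contains $a_E$ or $a_F$. Suppose instead that $E=\{a_E,b,c\}$ and that $b$ forms a heavy pair with a vertex of $F\setminus\{a_F\}$. Match $c$ to a vertex of $K$, and match $a_E$ and $a_F$ to the other two vertices of $K$. We now have four disjoint heavy pairs in $E\cup F\cup K$, contrary to (∗). This proves the claim. In particular, if $E,F\in M'$ form a cross, then its centres are $a_E$ and $a_F$.

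All but $o(k^3)$ triples in $B$ have the form $\{b_1,b_2,b_3\}$ with $b_i\in E_i$, where $E_1,E_2,E_3\in M'$ are distinct and pairwise form crosses. This follows from Lemma 5, since only $O(k^2)$ triples have two vertices in the same member of $M'$.

For such a triple, write $E_i=\{a_i,b_i,c_i\}$ with $a_i=a_{E_i}$. The four sets
$$\{a_1,c_2\},\qquad\{a_2,c_3\},\qquad\{a_3,c_1\},\qquad\{b_1,b_2,b_3\}$$
are disjoint subsets of $E_1\cup E_2\cup E_3$, and the first three are heavy pairs. By (∗), the fourth is not an edge. So $B$ contains $o(k^3)$ edges and is sparse. ∎

Propositions 3 and 6 contradict each other. Hence there is no sequence of counterexamples with $n\to\infty$, and the theorem is proved. ∎
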